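\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SE}{\mathrm{SE}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{The nonlinear bending--torsion model for elastic rods\\ meeting in a junction of arbitrary shape}
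\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bending--torsion models that arise from three-dimensional nonlinear elasticity when straight rods of thickness $h$ are connected through a small junction of arbitrary shape. Under growth conditions which allow infinite energy for non-positive Jacobians, every $\Gamma$--limit is the sum of the rod energies and a junction law. This law is a nonnegative, lower semicontinuous, frame-indifferent function of the positions and rotations of the rod ends which vanishes at rest. Conversely, every such function is produced by a junction made of the same material as the rods. A junction of size $h$ is rigid in the limit if its geometric rigidity constant is $o(1/h)$, and this threshold is sharp. For rigid junctions we also extend the convergence of minimizers from loads of order $h^2$ to loads of every order between $h^2$ and $1$.
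\end{abstract}

\section{Introduction}

The members of a frame can be joined in many ways. A weld keeps the angles between them, a thin ligament acts as a hinge, and a compliant mechanism may have several rest positions. In a one-dimensional model all this has to be expressed by conditions at a single point. The customary ones are
\begin{itemize}
\item[1)] balance of the contact forces,
\item[2)] balance of the contact couples,
\item[3)] a common rotation of all the rod ends,
\item[4)] a common position of all the rod ends.
\end{itemize}
Tamba\v{c}a and Vel\v{c}i\'{c} \cite[Theorem 5.1]{TV} proved that almost minimizers of the three-dimensional nonlinear energy converge to minimizers of the bending--torsion model with these conditions. In their theorem the junction is a copy $hT$ of a fixed domain, where $h$ is the thickness of the rods, and the loads are of order $h^2$. In this paper we remove the first assumption and relax the second.

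For a junction of arbitrary shape we prove that, along a subsequence, the limit energy is the sum of the rod energies and a function $\Phi$ of the positions and rotations of the rod ends (Theorem~\ref{law}). Such a junction may undergo large strains at bounded cost, so deformations cannot be replaced by their Lipschitz truncations. Cut-off functions are not available either if the energy is infinite for non-positive Jacobians. We show instead that any sequence of bounded energy can be bent into another shape at no more than the cost predicted by the rod model (Lemma~\ref{rebend}). Theorem~\ref{rigid} gives a sufficient condition for 3) and 4), sharp in terms of the rigidity constant of the junction. Convergence of minimizers follows in Theorem~\ref{min}, under a condition which is also necessary. These last two theorems contain the result of \cite{TV}.

In Theorem~\ref{large} we treat loads of order $\lambda$ with $h^2\ll\lambda\ll1$, assuming that the direction of the contact force varies regularly. The bending--torsion model with a rigid junction then governs a layer of length $h/\sqrt\lambda$, and we identify the energy of that layer.

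Theorem~\ref{real} shows that nothing more can be said about $\Phi$ in general: every function with the obviously necessary properties occurs, even if deformations are required to be injective. Those which respect 4) occur for junctions of diameter $O(h)$. Only Theorem~\ref{law} and its lemma need more from the stored energy than \cite{TV} does. We do not know whether their growth condition can be dropped.

The model for a single rod is due to Mora and M\"uller \cite{MM} and rests on the rigidity theorem of \cite{FJM}. For a subsequential result with an arbitrary heterogeneous material see \cite{MV}. Blanchard and Griso \cite{BG} treated networks of round rods with junctions of fixed shape, and for loads larger than $h^2$ they found the leading term of the energy. Junctions in linearized elasticity are studied in \cite{LD,G}, and junctions of strings in \cite{HL}. Notched and glued connections of two beams are analyzed in \cite{CFMP,LOW}. Theorem~\ref{real} is in the spirit of the closure theorem of Camar-Eddine and Seppecher \cite{CS} for linearly elastic composites. Its proof borrows the idea of computing with linkages from Kempe's universality theorem, see \cite{KM}, which was used for metamaterials in \cite{Mi}. Perturbing a deformation by composition, under a multiplicative condition on the energy, goes back to Ball \cite{B}. It was used to compare the energies of two sequences in \cite{MS,D}.

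\section{Setting up the problem}

Let $n\ge2$. For $i=1,\dots,n$ let $L_i>0$ and $Q_i\in\SO$, and let $S_i\subset\R^2$ be a bounded Lipschitz domain on which $x_2$, $x_3$ and $x_2x_3$ have zero mean. The directions $t_i=Q_i\e_1$ are distinct. The thickness $h$ runs through a sequence tending to zero, $h\le r_h\to0$, and the rods are the pairwise disjoint cylinders
\[
C_i^h=Q_i\big((r_h,L_i)\times hS_i\big).
\]
The body is any connected Lipschitz domain $\Omega^h$ containing the rods such that the \emph{junction}
\[
T^h=\Omega^h\setminus\textstyle\bigcup_iC_i^h
\]
lies in the ball $B(0,2r_h)$. No uniformity in $h$ is assumed. The geometry of \cite{TV} is obtained with $r_h$ a large fixed multiple of $h$.

As in \cite{TV}, the stored energy $W:\R^{3\times3}\to[0,\infty]$ is always continuous, of class $C^2$ near $\SO$, zero on $\SO$, and satisfies
\[
W(RF)=W(F)\quad(R\in\SO),\qquad W(F)\ge c\dist^2(F,\SO).
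\]
In Theorem~\ref{law} we assume in addition \emph{one} of the following conditions.
\begin{itemize}
\item[(G1)] $W(F)\ge c|F|^p-C$ for some $p>2$, and for every $\eps>0$ there is $\delta>0$ such that $1+W(AF)\le(1+\eps)(1+W(F))$ for all $F$ and all $A$ with $|A-\Id|\le\delta$.
\item[(G2)] $W(F)\le C(1+|F|^2)$ whenever $\det F=1$.
\end{itemize}
Both allow $W(F)=\infty$ for $\det F\le0$. The first covers Ogden materials with an exponent larger than two and volumetric term $c_1(\det F)^2-c_2\log\det F$. The second covers compressible neo-Hookean materials. For $y\in W^{1,2}(\Omega^h;\R^3)$ we put
\[
\cE^h(y;U)=\frac1{h^4}\int_UW(\nabla y)\,dx,\qquad \cE^h(y)=\cE^h(y;\Omega^h).
\]

Let $\cA$ be the set of all $u=(y_i,R_i)_{i=1}^n$ with $R_i\in W^{1,2}((0,L_i);\SO)$ and $y_i'=R_it_i$. No condition is imposed at $0$. The frame used in \cite{TV} is $R_iQ_i$. With $\bar x=(0,x_2,x_3)$ and $\cQ(G)=D^2W(\Id)[G,G]$, define for skew-symmetric $A$
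\begin{equation}\label{q}
q_i(A)=\min_{\alpha\in W^{1,2}(S_i;\R^3)}\int_{S_i}\cQ\big((AQ_i\bar x\,|\,\partial_2\alpha\,|\,\partial_3\alpha)Q_i^T\big),
\qquad I(u)=\frac12\sum_i\int_0^{L_i}q_i(R_i^TR_i').
\end{equation}
The $q_i$ are positive definite quadratic forms \cite{MM,TV}. We write $y^h\to u$ if
\begin{equation}\label{conv}
\frac1{h^2}\sum_i\int_{C_i^h}|y^h-y_i(x\cdot t_i)|^2+|\nabla y^h-R_i(x\cdot t_i)|^2\,dx\to0 .
\end{equation}

We identify $(a,R)$ with the rigid motion $x\mapsto a+Rx$, so that $u(0)\in\SE^n$. For $g=(a_i,R_i)_i\in\SE^n$ let $\gap(g)=\max_{i,j}|a_i-a_j|$. A function $\Phi:\SE^n\to[0,\infty]$ is \emph{admissible} if it is lower semicontinuous and
\[
\Phi(\id,\dots,\id)=0,\qquad \Phi(\gamma g_1,\dots,\gamma g_n)=\Phi(g_1,\dots,g_n)\quad(\gamma\in\SE).
\]
The junction \emph{has the law} $\Phi$ if $\cE^h$ $\Gamma$--converges to $I(u)+\Phi(u(0))$. This means that for every $u\in\cA$:
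\begin{itemize}
\item $\liminf\cE^h(y^h)\ge I(u)+\Phi(u(0))$ whenever $y^h\to u$;
\item if $\Phi(u(0))<\infty$, there are $y^h\to u$ with $\cE^h(y^h)\to I(u)+\Phi(u(0))$.
\end{itemize}
The \emph{rigid law} is $0$ if $g_1=\dots=g_n$ and $\infty$ otherwise.

\begin{theorem}[geometric rigidity, \cite{FJM}]
For every bounded Lipschitz domain $U\subset\R^3$ there is a constant $K$ such that
\[
\min_{R\in\SO}\int_U|\nabla y-R|^2\le K\int_U\dist^2(\nabla y,\SO)\qquad\text{for all }y\in W^{1,2}(U;\R^3).
\]
\end{theorem}

The best constant $K(U)\ge1$ is invariant under rigid motions and dilations of $U$. Let $g_U=(a_U,R_U)$ be a rigid motion whose rotation attains the minimum and which has the same mean over $U$ as $y$. For domains of a fixed shape and of size $\eps$, the Poincar\'e inequality gives
\begin{equation}\label{cell}
\int_U|\nabla y-R_U|^2+\eps^{-2}|y-g_U|^2\le C\int_UW(\nabla y).
\end{equation}
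If $U,U'\subset U''$ are three such domains in a bounded region, it follows that
\begin{equation}\label{two}
|g_U-g_{U'}|^2\le C\eps^{-3}\int_{U''}W(\nabla y).
\end{equation}

\section{Compactness}

In this section we put the results of \cite{MM} in the form we need. When dealing with one rod we drop the index $i$ and take $Q=\Id$, which amounts to replacing $W(F)$ by $W(QFQ^T)$. Here $r_h=0$ is allowed. We call $Z(s)=(s,s+h)\times hS$ a \emph{cell} and put $g^h(s)=g_{Z(s)}$. The \emph{stretched variables} are $(x_1,x_2/h,x_3/h)$.

\begin{lemma}\label{comp}
Every deformation $y^h$ of a rod satisfies
\begin{equation}\label{holder}
|g^h(s)-g^h(s')|^2\le C(|s-s'|+h)\,\cE^h(y^h;C^h).
\end{equation}
If $\cE^h(y^h;C^h)$ and $g^h(r_h)$ are bounded, a subsequence converges in the sense of \eqref{conv} to a pair $(y,R)$ with $R\in W^{1,2}((0,L);\SO)$ and $y'=R\e_1$. For every convergent sequence of bounded energy, $g^h(s)$ converges uniformly to $(y(s)-sR(s)\e_1,R(s))$, and for every $\delta>0$
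\begin{equation}\label{lower}
\liminf\cE^h\big(y^h;(\delta,L)\times hS\big)\ge\frac12\int_\delta^Lq(R^TR').
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{two} along a chain of cells from $Z(s)$ to $Z(s')$ and use the Cauchy--Schwarz inequality. This gives \eqref{holder}. By the Arzel\`a--Ascoli argument a subsequence of $g^h$ converges uniformly to some $g=(a,R)$. Summing \eqref{cell} over the cells we obtain \eqref{conv} with $y(s)=g(s)(s\e_1)$, and hence $y'=R\e_1$. For a convergent sequence of bounded energy, $g^h$ is bounded and its limit is determined, so no subsequence is needed. The lower bound of \cite[Theorem 3.1]{MM} states that such a limit has $R\in W^{1,2}(\delta,L)$ and satisfies \eqref{lower}. Since $q$ is positive definite, $R\in W^{1,2}(0,L)$.
\end{proof}

For a deformation $y$ of $\Omega^h$ we denote by $g^h[y]=(a_i^h,R_i^h)_i\in\SE^n$ the rigid motions of the first cells $Z_i^h$ of the rods. Thus $g^h[y^h]\to u(0)$ if $y^h\to u$ with bounded energy.

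\begin{lemma}\label{rec}
Let $R:[0,L]\to\SO$ be smooth and constant near the ends, $y'=R\e_1$ and $\eta>0$. There is $\beta\in C_c^\infty((0,L)\times\R^2;\R^3)$ such that
\[
y^h(x)=y(x_1)+R(x_1)\bar x+h^2R(x_1)\beta(x_1,x_2/h,x_3/h)
\]
satisfies $\lim\cE^h(y^h;C^h)\le\frac12\int_0^Lq(R^TR')+\eta$. It is a rigid motion near each end, and $\nabla y^h=R+O(h)$ uniformly.
\end{lemma}

\begin{proof}
In the stretched variables $R^T\nabla y^h=\Id+h(R^TR'\bar x\,|\,\partial_2\beta\,|\,\partial_3\beta)+O(h^2)$. Expand $W$, and choose $\beta$ so that its cross-sectional gradient is close in $L^2$ to that of a minimizer in \eqref{q}.
\end{proof}

\begin{corollary}\label{attach}
Let $z^h\in W^{1,2}(\Omega^h;\R^3)$ coincide with rigid motions $g_i^h$ on $C_i^h\cap\{x\cdot t_i>s_h\}$, where $s_h\to0$ and $g_i^h\to g_i$. Then for every $u\in\cA$ with $u(0)=g$ there are $y^h\to u$ with
\[
\limsup\cE^h(y^h)\le I(u)+\limsup\cE^h(z^h).
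\]
\end{corollary}

\begin{proof}
By density and a diagonal argument we may assume that each $R_i$ is as in Lemma~\ref{rec}. Compose the deformation of that lemma with $g_i^hg_i^{-1}$, and use it in place of $z^h$ for $x\cdot t_i>s_h$.
\end{proof}

\section{$\Gamma$--convergence}

\begin{theorem}\label{law}
Assume (G1) or (G2). Then every junction has an admissible law along a subsequence.
\end{theorem}

The main step is the following lemma about a single rod. The given sequence may carry singularities along its whole length. We do not remove them, but move them along without changing their energy in the limit.

\begin{lemma}\label{rebend}
Assume (G1), and let $y^h\to(y,R)$ with bounded energy. Let $P:\R\to\SO$ be smooth, equal to $\Id$ on $(-\infty,2\delta]$ and constant on $[L-2\delta,\infty)$, where $\delta>0$. Put $\tilde R=PR$, $\tilde y(s)=y(0)+\int_0^s\tilde R\e_1$, $A=R^TR'$ and $\tilde A=\tilde R^T\tilde R'$. For every $\eta>0$ there are, along a subsequence, $\tilde y^h\to(\tilde y,\tilde R)$ such that $\tilde y^h=y^h$ for $x_1<\delta$ and
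\[
\limsup\big(\cE^h(\tilde y^h;C^h)-\cE^h(y^h;C^h)\big)\le\frac12\int_0^L\big(q(\tilde A)-q(A)\big)+\eta .
\]
\end{lemma}

\begin{proof}
Convergence in measure and in $L^2$ refers to the stretched domain $\omega=(\delta,L-\delta)\times S$. All estimates are uniform in the index $k$.

STEP 1 (good cross-sections). Let $g_k=g^h(2kh)$, with rotation $R_k$. The total energy is $O(h^4)$, so \eqref{cell} and (G1) give, for means over $(2kh,(2k+3)h)\times hS$,
\begin{equation}\label{block}
\fint|\nabla y^h-R_j|^2+h^{-2}|y^h-g_j|^2\le Ch\quad(j=k,k+1),\qquad \fint|\nabla y^h|^p\le C.
\end{equation}
By Fubini's theorem there is $s_k\in(2kh,(2k+1)h)$ such that the function
\[
(x_2,x_3)\mapsto h^{-1}(y^h-g_k)(s_k,hx_2,hx_3)
\]
is bounded in $W^{1,p}(S)$ and is $O(h^{1/2})$ in $L^2(S)$. Since $p>2$, the embedding of $W^{1,p}(S)$ in $C(\overline S)$ is compact. Therefore
\begin{equation}\label{section}
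\sup_{\Sigma_k}|y^h-g_k|=o(h),\qquad\Sigma_k=\{s_k\}\times hS .
\end{equation}
Put $z_k=g_k(s_k\e_1)$ and $D_k=(s_k,s_{k+1})\times hS$. By \eqref{block}, $R_{k+1}-R_k=O(h^{1/2})$, and $g_{k+1}^{-1}-g_k^{-1}=O(h^{3/2})$ within distance $O(h)$ of $z_k$. Let $\gamma^h$ be the piecewise affine curve with $\gamma^h(s_k)=z_k$. It converges uniformly to $y$, and
\begin{equation}\label{gamma}
\gamma^h(s)=g_k(s\e_1)+O(h^{3/2})\qquad\text{for }s-s_k=O(h).
\end{equation}

STEP 2 (the reference position as a function of the deformed one). Let $\Lambda=4+\sup_S|\bar x|$. Take smooth cut-off functions $\zeta_k,\chi_k$ on $\R^3$ with gradients $O(1/h)$, as follows. The function $\zeta_k$ is $1$ on $B(z_k,\Lambda h)$ and $0$ outside $B(z_k,2\Lambda h)$. The function $\chi_k(z)$ is $0$ for $(g_k^{-1}z)_1\le s_k+h/3$ and $1$ for $(g_k^{-1}z)_1\ge s_{k+1}-h/3$. Define
\[
\Xi_k=(1-\zeta_k)s_k\e_1+\zeta_k\big((1-\chi_k)g_k^{-1}+\chi_kg_{k+1}^{-1}\big),\qquad X=\Xi_k\circ y^h\ \text{ on }D_k .
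\]
By \eqref{section} both traces of $X$ on $\Sigma_k$ equal $g_k^{-1}y^h$, so $X$ is of class $W^{1,2}$. We have $|X-x|\le Ch$ and $|\nabla\Xi_k|\le C$ everywhere. Wherever $\nabla\Xi_k(y^h)\ne0$ we have $|y^h-\gamma^h(X_1)|\le Ch$. On $B(z_k,\Lambda h)$ we have $\Xi_k=g_k^{-1}+O(h^{3/2})$ and $\nabla\Xi_k=R_k^T+O(h^{1/2})$. Together with \eqref{block} and \eqref{gamma} this gives
\begin{equation}\label{measure}
\frac{X-x}h\to0,\qquad\nabla\Xi_k(y^h)\to R^T,\qquad\frac{y^h-\gamma^h(X_1)}h\to R\bar x\qquad\text{in measure},
\end{equation}
where the limits are written in the stretched variables.

STEP 3 (the new deformation). For $\beta\in C_c^\infty((2\delta,L-2\delta)\times\R^2;\R^3)$ and $\delta<x_1<L-\delta$ put
\[
\tilde y^h=P(X_1)y^h-\int_\delta^{X_1}P'\gamma^h\,ds+h^2\beta(X_1,X_2/h,X_3/h).
\]
This equals $y^h$ near $x_1=\delta$, and a rigid motion of $y^h$ near $x_1=L-\delta$. We extend it accordingly. The chain rule gives $\nabla\tilde y^h=P(X_1)(\Id+hB^h)\nabla y^h$, where on $D_k$
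\[
B^h=P(X_1)^T\Big(P'(X_1)\frac{y^h-\gamma^h(X_1)}h+h\partial_1\beta\,\Big|\,\partial_2\beta\,\Big|\,\partial_3\beta\Big)\nabla\Xi_k(y^h).
\]
By Step 2, $B^h$ is bounded in $L^\infty$. Since $Py-\int_\delta^sP'y=\tilde y$, it follows that $\tilde y^h\to(\tilde y,\tilde R)$. Put $R^h=R_k$ on $D_k$. By \eqref{measure},
\[
\hat B^h=(R^h)^TB^hR^h\to\hat B=\big((\tilde A-A)\bar x\,|\,\tilde R^T\partial_2\beta\,|\,\tilde R^T\partial_3\beta\big)\quad\text{in }L^2 .
\]

STEP 4 (the energy). Summing \eqref{cell} shows that $G^h=h^{-1}((R^h)^T\nabla y^h-\Id)$ is bounded in $L^2$. Pass to a subsequence with $G^h\rightharpoonup G$. In the stretched variables, for $j=2,3$,
\[
R^hG^h\e_j=\partial_j(h^{-2}y^h-h^{-1}R^h\bar x),\qquad\partial_j(R^hG^h\e_1)=\partial_1(h^{-1}\partial_jy^h)\to R'\e_j
\]
in distributions. Hence, as in \cite{MM}, $G=(b(x_1)+A\bar x\,|\,\partial_2\alpha\,|\,\partial_3\alpha)$ for some $b$ and $\alpha$.

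By frame indifference, $W(\nabla\tilde y^h)=W((\Id+h\hat B^h)(\Id+hG^h))$. Fix a small $\eps>0$. The set $\{h|G^h|>\eps\}\subset\omega$ has measure at most $Ch^2/\eps^2$, so $h^{-2}\int(1+W(\nabla y^h))$ over this set is bounded. By (G1), the set contributes at most $o(1)$ to the difference of the scaled energies. On its complement Taylor's formula gives
\[
\Big|\frac{W(\nabla\tilde y^h)-W(\nabla y^h)}{h^2}-\frac{\cQ(G^h+\hat B^h)-\cQ(G^h)}2\Big|\le c_\eps(1+|G^h|^2)
\]
for small $h$, where $c_\eps\to0$ as $\eps\to0$. The second fraction is affine in $G^h$. Letting $h\to0$ and then $\eps\to0$, we bound the upper limit in the statement by
\begin{equation}\label{diff}
\frac12\int_\omega\cQ(G+\hat B)-\cQ(G).
\end{equation}

Let $G_A=(A\bar x\,|\,\partial_2\alpha_A\,|\,\partial_3\alpha_A)$, where $\alpha_A$ is a minimizer in \eqref{q} depending linearly on $A$. Subtracting the mean of $\nabla\alpha_A$ does not increase the integral, because $\bar x$ has zero mean. So we may assume that $G_A$ has zero mean over $S$. Then $G_A$ is orthogonal, with respect to $\int_S\cQ$, to all matrices $(b\,|\,\partial_2\alpha\,|\,\partial_3\alpha)$ with $b$ constant. In particular $G-G_A$ is orthogonal to $G_A$ and to $G_{\tilde A}$. We can choose $\beta$ so that $\hat B$ is arbitrarily close in $L^2$ to $G_{\tilde A}-G_A$. With this matrix in place of $\hat B$, \eqref{diff} equals $\frac12\int(q(\tilde A)-q(A))$.
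\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
Associate with $y$ the restrictions of $(y,\nabla y)$ to the rods, written in the stretched variables and extended by zero to $(0,L_i)\times S_i$. Then \eqref{conv} becomes convergence in a fixed space $L^2$. On this space consider the infimum of $\cE^h(y)$ over all $y$ with a given image. Every sequence of functionals on a separable metric space has a $\Gamma$--convergent subsequence, and the limit $\cF$ is lower semicontinuous \cite{DM}. We claim that
\begin{equation}\label{claim}
\cF(\tilde u)-I(\tilde u)\le\cF(u)-I(u)\qquad\text{if }u,\tilde u\in\cA,\ u(0)=\tilde u(0).
\end{equation}
By symmetry equality then holds. The law is $\Phi(g)=\cF(u_g)$, where $u_g$ has constant rotations and $u_g(0)=g$, and this function is clearly admissible.

To prove \eqref{claim}, let $y^h\to u$ with $\cE^h(y^h)\to\cF(u)<\infty$. Under (G1) we apply Lemma~\ref{rebend} to each rod. The configurations $\tilde u$ obtained in this way are dense in $W^{1,2}$ among those with $\tilde u(0)=u(0)$. Since $I$ is continuous and $\cF$ is lower semicontinuous, \eqref{claim} follows.

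Under (G2) we use the flexibility of the Jacobian in $W^{1,2}$, compare \cite{KRW}. For every cell $Z$ and every $z\in W^{1,2}(Z;\R^3)$ we have
\begin{equation}\label{relax}
\inf_{z'\in z+W_0^{1,2}(Z;\R^3)}\int_ZW(\nabla z')\le C\int_Z\dist^2(\nabla z,\SO).
\end{equation}
Indeed, countably piecewise affine maps are dense in $z+W_0^{1,2}$. By Vitali's covering theorem it thus suffices to treat $z=Fx$, on a cube or on a ball. For $F$ near $\SO$ take $z'=z$. For the other $F$ we need the bound $C(1+|F|^2)$ per unit volume. By \cite{DMP} there is a countably piecewise affine Lipschitz map $\varphi$ on a cube with zero boundary values and $\nabla\varphi\in\mathrm O(3)$ a.e. Adding $(1+|F|)\varphi$ to $z$ reduces the problem to $|\det F|\ge1$. In that case take, on the unit ball,
\[
z'(x)=\Big(1-\frac{1-|x|^3}{\det F}\Big)^{1/3}\frac{Fx}{|x|}.
\]
Then $\det\nabla z'=1$ and $|\nabla z'|\le C|F|/|x|$, so (G2) gives the bound.

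In each rod, one of the cells $Z(2r_h+kh)$ with $0\le k<h^{-1/2}$ has $\cE^h(y^h;Z)\le Ch^{1/2}$. On this cell interpolate between $y^h$ and $g_Z$ with a cut-off function of $x_1$, and then apply \eqref{relax}. By \eqref{cell} the scaled energy of the cell remains $O(h^{1/2})$. Continue by $g_Z$ beyond the cell. By \eqref{lower} the resulting deformations $z^h$ satisfy $\limsup\cE^h(z^h)\le\cF(u)-I(u)$. The motions $g_Z$ converge to the components of $u(0)$, so Corollary~\ref{attach} gives \eqref{claim}.
\end{proof}

From now on (G1) and (G2) are not assumed. Let $U^h$ be $\Omega^h$ with the rods cut at $x\cdot t_i=2r_h$, and let $K_h=K(U^h)$. In the geometry of \cite{TV} this constant does not depend on $h$.

\begin{theorem}\label{rigid}
If $r_h\le Ch$ and $hK_h\to0$, the junction has the rigid law. Moreover, for every $y$,
\begin{equation}\label{gap}
\gap(g^h[y])\le Ch^{1/2}\big(1+\cE^h(y;U^h)^{1/2}\big).
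\end{equation}
\end{theorem}

\begin{proof}
Put $\cE=\cE^h(y;U^h)$. There is $R\in\SO$ such that $v=y-Rx$ satisfies $\int_{U^h}|\nabla v|^2\le CK_hh^4\cE$. Hence $|R_i^h-R|^2\le ChK_h\cE$.

Let $c_i$ be the mean of $v$ over $Z_i^h$, so that $c_i=a_i^h+O(h)$. Fix $i,j$ and let $\delta=|c_i-c_j|$. By the Poincar\'e inequality, either $\delta^2\le Ch^3K_h\cE$, or $v\in B(c_i,\delta/4)$ on at least half of $Z_i^h$ and $v\in B(c_j,\delta/4)$ on at least half of $Z_j^h$. In the second case take a smooth function $\chi$ equal to $0$ on the first ball and to $1$ on the second, with $|\nabla\chi|\le C/\delta$. Fix a skew-symmetric $A$ with $\exp A\ne\Id$, and put $w(x)=\exp(\chi(v(x))A)x$. Then $\dist(\nabla w,\SO)\le Ch|\nabla v|/\delta$ on $U^h$, while $\nabla w$ takes each of the values $\Id$ and $\exp A$ on a set of measure at least $ch^3$. The rigidity estimate for $w$ gives
\[
ch^3\le K_h\,Ch^2\delta^{-2}\,K_hh^4\cE .
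\]
In both cases $\delta^2\le Ch^3K_h^2\cE\le Ch\cE$, which proves \eqref{gap}.

Thus all components of $u(0)$ coincide if $y^h\to u$ with bounded energy. The lower bound is now \eqref{lower}. The upper bound is Corollary~\ref{attach} with $z^h$ a rigid motion.
\end{proof}

The condition $hK_h\to0$ cannot be replaced by $hK_h\le C$, see Remark~\ref{sharp}.

\section{Minimization}

Let $\hat y_i(x)=y(Q_i(x_1,hx_2,hx_3))$. We consider dead loads
\[
\cL^h(y)=\sum_i\Big(\int_{(r_h,L_i)\times S_i}f_i^h\cdot\hat y_i+\int_{(r_h,L_i)\times\partial S_i}k_i^h\cdot\hat y_i+\int_{\{L_i\}\times S_i}b_i^h\cdot\hat y_i\Big)
\]
with zero resultant. Their densities, extended by zero to $x_1<r_h$, are assumed to converge in $L^2$. For loads of order $\lambda=\lambda(h)$ the total energy is
\[
J^h(y)=\int_{\Omega^h}W(\nabla y)-\lambda h^2\cL^h(y).
\]
We minimize it on the space $V^h$ of deformations with zero mean over the outer end of the first rod. The scaling of \cite{TV} is $\lambda=h^2$.

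Let $p_i^h(s)$ be the resultant of the densities on the part $x_1>s$ of the $i$-th rod. Then $p_i^h\to p_i$ in $W^{1,2}(0,L_i)$ and $\sum_ip_i^h(r_h)=0$. Replace $\hat y_i$ by its cross-sectional mean and integrate by parts. This gives
\begin{equation}\label{load}
\cL^h(y)=\sum_i\Big(p_i^h(r_h)\cdot a_i^h+\frac1{h^2|S_i|}\int_{C_i^h}p_i^h(x\cdot t_i)\cdot\nabla y\,t_i\Big)+\varrho^h(y).
\end{equation}
By the Poincar\'e and trace inequalities on cross-sections and on cells,
\begin{equation}\label{rem}
|\varrho^h(y)|\le C\big(r_h+\|\nabla y\|_{L^2(\bigcup C_i^h)}+h^{-1/2}\|\nabla y\|_{L^2(Y^h)}\big),
\end{equation}
where $Y^h$ is the union of the first and the last cells of the rods. The limit load is
\[
\cL(u)=\sum_i\Big(p_i(0)\cdot y_i(0)+\int_0^{L_i}p_i\cdot y_i'\Big).
\]
A very weak junction is pulled apart by the loads. The following condition excludes this.
\begin{itemize}
\item[(H)] For every $\eps>0$ there is $C_\eps$ such that $\gap(g^h[y])\le\eps\,\cE^h(y)+C_\eps$ for all small $h$ and all $y$.
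\end{itemize}
If (H) holds, the law is \emph{superlinear}, that is, $\gap\le\eps\Phi+C_\eps$ for every $\eps>0$.

\begin{theorem}\label{min}
Let $\lambda=h^2$. Suppose that the junction has the law $\Phi$ and satisfies (H). Then
\[
J(u)=I(u)+\Phi(u(0))-\cL(u)
\]
attains its minimum on $V=\{u\in\cA:y_1(L_1)=0\}$, and $h^{-4}\inf_{V^h}J^h\to\min_VJ$. Every sequence $y^h\in V^h$ with $J^h(y^h)\le\inf J^h+o(h^4)$ has a subsequence converging to a minimizer of $J$.

Conversely, (H) holds if $h^{-4}\inf J^h$ is bounded from below as $h\to0$ for every choice of the loads.
\end{theorem}

\begin{proof}
By \eqref{rem}, $|\varrho^h|\le Cr_h(1+\sqrt{\cE^h})$. Hence \eqref{load} gives
\[
|\cL^h(y)|\le C\big(1+\gap(g^h[y])+\cE^h(y)^{1/2}\big),
\]
and it shows that $\cL^h(y^h)\to\cL(u)$ whenever $y^h\to u$ with bounded energy. By (H), $h^{-4}J^h\ge\frac12\cE^h-C$. A translation of the identity gives $\inf J^h\le Ch^4$. Therefore almost minimizers have bounded energy.

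The constraint in $V^h$ and \eqref{holder} bound $a_1^h$, and (H) bounds the other $a_i^h$. By Lemma~\ref{comp} a subsequence converges to some $u\in V$, and $J(u)\le\liminf h^{-4}\inf J^h$ along it. If $\tilde u\in V$ and $J(\tilde u)<\infty$, a recovery sequence for $\tilde u$ belongs to $V^h$ after a translation of size $o(1)$. Hence $\limsup h^{-4}\inf J^h\le J(\tilde u)$. Since we may start from any subsequence, the first part follows.

For the converse, load the ends of the rods $i$ and $j$ with forces $M\e_k$ and $-M\e_k$. By \eqref{load},
\[
h^{-4}J^h(y)\le2\cE^h(y)-M\e_k\cdot(a_i^h-a_j^h)+C_M .
\]
Lower bounds for the left-hand side, for all $i,j,k$ and $M>0$, give (H).
\end{proof}

\begin{remark}
On $V^h$ we have $|a_1^h|\le C(1+\sqrt{\cE^h})$, so the proof does not need the resultant to vanish. One may also add to $\cL^h$ any term bounded by $o(1)(1+\max_i|a_i^h|+\sqrt{\cE^h})$. By \eqref{cell} and the trace inequality, the loads which \cite{TV} allows on $hT$ are of this kind. Thus Theorems~\ref{rigid} and~\ref{min} contain \cite[Theorem 5.1]{TV}.
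\end{remark}

Larger loads align each rod with its contact force, except in a layer at the junction. The stretching energy may exceed the energy of this layer, so it has to be subtracted exactly. Let
\[
w_i(\kappa)=\max_F\big(\kappa|Ft_i|-W(F)\big),\qquad
\Theta^h=h^2\sum_i|S_i|\int_{r_h}^{L_i}w_i\Big(\frac{\lambda|p_i^h|}{|S_i|}\Big)\,ds .
\]
The quantity $-\Theta^h$ is the minimal energy of the corresponding elastic strings, compare \cite{ABP}. For half-infinite rods with $y_i'=R_it_i$, $y_i(0)=0$ and $R_1(0)=\dots=R_n(0)$, put
\[
J_\infty(u)=\sum_i\int_0^\infty\Big(\frac12q_i(R_i^TR_i')+|p_i(0)|-p_i(0)\cdot R_it_i\Big)\,ds,\qquad\mu=\inf J_\infty .
\]

\begin{theorem}\label{large}
Let $\lambda\to0$ and $\ell=h/\sqrt\lambda\to0$. Assume that $r_h\le Ch$ and $\sqrt\lambda\,K_h\to0$. Assume also that $p_i^h=|p_i^h|\nu_i^h$ with unit vector fields $\nu_i^h$ bounded in $W^{1,2}(0,L_i)$, which is automatic if no $p_i$ has a zero in $[0,L_i]$. Then
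\[
\inf_{V^h}J^h=-\Theta^h+h^3\sqrt\lambda\,(\mu+o(1)).
\]
If $J^h(y^h)\le\inf J^h+o(h^3\sqrt\lambda)$, a subsequence of $z^h(x)=\ell^{-1}(y^h(\ell x)-a_1^h)$ converges to a minimizer of $J_\infty$. The convergence is \eqref{conv}, with thickness $\sqrt\lambda$, on rods of every finite length.
\end{theorem}

\begin{proof}
STEP 1 (reduction to a nonnegative energy). Note that $h^3\sqrt\lambda=\lambda h^2\ell=h^4/\ell$. Put
\[
\widetilde W_i(s,F)=W(F)-\frac{\lambda\,p_i^h(s)\cdot Ft_i}{|S_i|}+w_i\Big(\frac{\lambda|p_i^h(s)|}{|S_i|}\Big)\ge0,
\]
\[
\cD^h(y)=\frac1{h^3\sqrt\lambda}\Big(\int_{T^h}W(\nabla y)+\sum_i\int_{C_i^h}\widetilde W_i(x\cdot t_i,\nabla y)\Big).
\]
Since $|Ft_i|\le1+\dist(F,\SO)$, we have $\kappa\le w_i(\kappa)\le\kappa+C\kappa^2$ and $W\le2\widetilde W_i+C\lambda^2$. The magnified body $\ell^{-1}\Omega^h$ has rods of thickness $\sqrt\lambda$, and its junction satisfies the hypotheses of Theorem~\ref{rigid}. If its rods are cut at length $M$, the scaled energy of the magnified deformation is at most $2\cD^h+CM\lambda$. Hence \eqref{gap} and \eqref{rem} give
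\[
\gap(g^h[y])+|\varrho^h(y)|\le o(\ell)\big(1+\cD^h(y)^{1/2}\big).
\]
By \eqref{load}, uniformly in $y$,
\begin{equation}\label{reduce}
\frac{J^h(y)+\Theta^h}{h^3\sqrt\lambda}=\cD^h(y)+o(1)\big(1+\cD^h(y)\big).
\end{equation}

STEP 2 (lower bound). Let $\cD^h(y^h)$ be bounded. By Lemma~\ref{comp} and Theorem~\ref{rigid}, a subsequence of $z^h$ converges on every finite length to a competitor $u$ for $J_\infty$. The contribution to $\cD^h$ of the junction and of the parts $x\cdot t_i<M\ell$ is the scaled elastic energy of $z^h$ there, plus a term converging to
\[
\sum_i\int_0^M\big(|p_i(0)|-p_i(0)\cdot R_it_i\big).
\]
The remaining contribution is nonnegative. Using \eqref{lower} and letting $M\to\infty$, we get $\liminf\cD^h(y^h)\ge J_\infty(u)$.

STEP 3 (upper bound). We may assume that $\nu_i^h\to\nu_i$ uniformly. Given $\eta>0$, there are $M$ and a smooth competitor $u$ with $J_\infty(u)\le\mu+\eta$, such that $R_i$ is constant near $0$ and on $[M-1,\infty)$, and $R_i(M)t_i=\nu_i(0)$. Indeed, if $p_i(0)\ne0$, an almost optimal $R_it_i$ comes arbitrarily close to $\nu_i(0)$ and can be stopped there. If $p_i(0)=0$, it can be turned slowly at arbitrarily small cost. Move the magnified junction rigidly, and deform the magnified rods up to length $M$ by Lemma~\ref{rec}. This contributes at most $\mu+C\eta+o(1)$ to $\cD^h$. It remains to continue each rod at cost $o(1)$.

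The maximizers defining $w_i(\kappa)$ lie within $O(\kappa)$ of $\SO$, and $\cQ$ is positive definite on symmetric matrices. The polar decomposition and the implicit function theorem therefore give a $C^1$ curve of maximizers $F_i(\kappa)$ with $F_i(0)=\Id$. After a rotation, $F_i(\kappa)t_i$ is a positive multiple of $t_i$. By parallel transport along $\nu_i^h$ choose rotations $P^h$, bounded in $W^{1,2}$, with $P^ht_i=\nu_i^h$ and $P^h(0)\to R_i(M)$. Define
\[
F=R_i(M)\ \text{ for }s\le(M+1)\ell,\qquad F=P^hF_i\big(\lambda|p_i^h|/|S_i|\big)\ \text{ for }s\ge(M+2)\ell .
\]
In between, interpolate the rotation along a shortest geodesic and the argument of $F_i$ linearly. Then $\int|F'|^2=o(1/\ell)$. Moreover, $\widetilde W_i(s,F(s))$ is $o(\lambda)$ on $(M\ell,(M+2)\ell)$ and zero beyond.

Extend $F$ as a constant beyond $L_i$, and let $F_h$ be its mollification at scale $h$. With $s=x\cdot t_i$, continue the deformation by
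\[
y(x)=\text{const}+\int_{M\ell}^sF_ht_i+F_h(s)(x-st_i).
\]
Then $H=\nabla y-F$ tends to zero uniformly, and $\int|H|^2dx\le Ch^4\int|F'|^2=o(h^4/\ell)$. The function $\widetilde W_i$ is nonnegative and has bounded second derivatives near $\SO$, so
\[
\widetilde W_i(s,F+H)\le\widetilde W_i(s,F+H)+\widetilde W_i(s,F-H)\le2\widetilde W_i(s,F)+C|H|^2 .
\]
The continuation thus contributes $o(1)$ to $\cD^h$, and $\limsup\inf\cD^h\le\mu$. Together with \eqref{reduce} and Step 2 this proves the theorem.
\end{proof}

\section{Realization of the junction laws}

In this section $W$ and the rods are given, and only the shape of the junction is at our disposal.

\begin{theorem}\label{real}
Every admissible $\Phi$ is the law of a junction, which satisfies (H) if $\Phi$ is superlinear. In addition, either of the following can be arranged.
\begin{itemize}
\item[(i)] The recovery sequences are injective and have positive Jacobian.
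\item[(ii)] If $\Phi(g)=\infty$ whenever $\gap(g)>0$, then $r_h=\Lambda h$, where $\Lambda$ depends only on the rods.
\end{itemize}
\end{theorem}

We first solve a discrete problem. Let $q_0$ be the form \eqref{q} for the centered unit square and $Q=\Id$, and put
\[
d(R,R')=\inf\Big\{\frac12\int_0^1q_0(P^TP'):P\in W^{1,2}((0,1);\SO),\ P(0)=R,\ P(1)=R'\Big\}.
\]
This is half the square of a left-invariant Riemannian distance.

A \emph{linkage} consists of a finite set of \emph{bodies}, which includes $1,\dots,n$, and finitely many \emph{joints} $(b,c,z,k)$ connecting them all. Here $b\ne c$ are bodies, $z\in B(0,1/2)$ and $k\ge0$. A joint with $k=0$ is a \emph{pin}, and the others are \emph{elastic}. A body belongs to at most one elastic joint, and the bodies $1,\dots,n$ belong to none. A \emph{placement} is a family $g_b=(a_b,R_b)\in\SE$ with $g_bz=g_cz$ for every joint. Its energy is $\sum k\,d(R_b,R_c)$. For $G\in\SE^n$ with $G_1=\id$ we write $D(g,G)=\max_{i\le n}|g_1^{-1}g_i-G_i|$.

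\begin{lemma}\label{link}
Let $G^0=(\id,\dots,\id),G^1,\dots,G^N\in\SE^n$ be distinct, with $G_1^j=\id$. Let $c_0=0$, $c_1,\dots,c_N\in[0,\infty)$, $\rho=1+\max_j\gap(G^j)$ and $\eta>0$. There is a linkage with the following properties.
\begin{itemize}
\item[(a)] Each $G^j$ extends to a placement of energy $c_j$.
\item[(b)] For every placement $g$ of energy $E\le1/\eta$ there is $j$ with $D(g,G^j)<\eta$ and $E>c_j-\eta$.
\item[(c)] Body $1$ is connected to each of the bodies $2,\dots,n$ by a chain of pins whose positions form a polygon of length $2\rho$ from $0$ to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
STEP 1 (a system of rotations). For $i=2,\dots,n$ introduce two more rotations $R_{i'},R_{i''}$ and the relation
\begin{equation}\label{rel1}
a_i-a_1=\rho R_{i'}\e_1-\rho R_{i''}\e_1 .
\end{equation}
Up to a translation, $(g_1,\dots,g_n)$ is then a function $g(\bR)$ of $\bR=(R_b)\in\SO^m$, where $m=3n-2$. Choose $\bR^j$ corresponding to $G^j$, with $\bR^0=(\Id,\dots,\Id)$. Call two tuples equivalent if they differ by a common left factor. The $\bR^j$ are pairwise inequivalent.

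Let $\bP=(P_b)$ be inequivalent to $\bR^0$. For each $\bR^j$ inequivalent to $\bP$, the matrices $R_b^jP_b^T$ are not all equal. For a unit vector $w$ outside finitely many proper subspaces, the vectors $R_b^jP_b^Tw$ are then not all equal either. So the function
\[
\Delta(\bR)=\Big|\sum_bR_bP_b^Tw\Big|
\]
is at most some $m_0\in(0,m)$ at all these $\bR^j$, while $\Delta(\bP)=m$. Since $\Delta(\bR^0)\le m_0$, there are vectors $v_1,v_2$ of length $m_0/2$ with $v_1+v_2=-\sum_bP_b^Tw$. A \emph{detector} at $\bP$ consists of four new rotations $A_1,\dots,A_4$, the relation
\begin{equation}\label{rel2}
0=\sum_bR_bP_b^Tw+A_1v_1+A_2v_2+mA_3\e_1-mA_4\e_1,
\end{equation}
and the energy $k\,d(A_3,A_4)$. The relation is solvable for every $\bR$. The least energy of a solution is $k\psi_{\bP}(\bR)$, where $\psi_{\bP}$ is finite, lower semicontinuous and constant on equivalence classes. It vanishes exactly when $\Delta(\bR)\le m_0$. Thus it is positive at $\bP$ and zero at all $\bR^j$ inequivalent to $\bP$.

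For each $j$ with $c_j>0$ take a detector at $\bR^j$ with $k=c_j/\psi_{\bR^j}(\bR^j)$. The sum $\Psi$ of their least energies satisfies $\Psi(\bR^j)=c_j$ for all $j$. The set
\[
O=\bigcup_j\{\bR:D(g(\bR),G^j)<\eta,\ \Psi(\bR)>c_j-\eta\}
\]
is open, is a union of equivalence classes, and contains every $\bR^j$. Its compact complement is covered by finitely many open sets $\{\psi_{\bP}>0\}$ with $\bP\notin O$. Add these detectors, with $k$ so large that their total energy exceeds $1/\eta$ outside $O$. They cost nothing at the $\bR^j$. The resulting system of rotations has properties (a) and (b).

STEP 2 (couplers). Let $v=\pm\e_3/4$. Given bodies $b,c$, add for each $x\in\{0,\pm\e_1/8,\pm\e_2/8\}$ a new body, pinned to $b$ at $x$ and to $c$ at $x+v$. These five bodies can be placed if and only if
\[
|(R_c-R_b)x+a_c-a_b+R_cv|=1/4
\]
for the five points $x$. By the parallelogram identity this forces $R_c$ and $R_b$ to agree on $\e_1$ and $\e_2$. So the condition is equivalent to $R_c=R_b$ and $|a_c-a_b+R_cv|=1/4$. Put $2l$ such devices in series, with alternating signs of $v$. The resulting \emph{coupler} imposes exactly the conditions $R_c=R_b$ and $|a_c-a_b|\le l/2$ on its end bodies.

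STEP 3 (the linkage). Assign a body to each auxiliary rotation of Step 1, and pin it to body $1$ at $0$. In each detector connect the bodies of $A_3$ and $A_4$ by an elastic joint at $0$ with the chosen constant $k$. Every relation \eqref{rel1} or \eqref{rel2} has the form
\[
a_i-a_1=\sum_bR_bv_b,\qquad\sum_bv_b=0,
\]
where $i=1$ for \eqref{rel2}. Traverse the list of vectors $v_b/l$ exactly $l$ times. For large $l$ this gives a polygon $0=z_0,z_1,\dots,z_M=0$ in $B(0,1/2)$. Add one body for each side. Pin consecutive bodies at the common vertex, the first to body $1$ at $0$, and the last to body $i$ at $0$. Couple the body of each side $v_b/l$ to the body $b$.

In any placement the deformed sides add up to $a_i-a_1$, so the relation holds. Conversely, a solution of the relations determines the motions of all the new bodies, and their translations differ from $a_1$ by a bounded amount. With sufficiently long couplers it therefore extends to a placement. This proves (a) and (b). The chains for \eqref{rel1} give (c).
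\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Choose an at most countable family of distinct $G^j$, with $G_1^j=\id$ and $G^0=(\id,\dots,\id)$, such that the pairs $(G^j,\Phi(G^j))$ are dense in the graph of $\Phi$ over $\{g_1=\id,\ \Phi<\infty\}$. Fix a large $N$. Let $\sigma=1/N$ in case (i) and $\sigma=\Lambda h$ in case (ii). We construct a junction of unit size and then dilate it by $\sigma$, so that $r_h=\sigma$. Before the dilation, a scaled energy $\cE$ corresponds to
\[
\int W(\nabla y)=\theta^4\cE,\qquad\theta=h\sigma^{-3/4}\le h^{1/4}.
\]
Apply Lemma~\ref{link} to the $G^j$ with $j\le N$, their translations divided by $\sigma$. In case (ii) these translations vanish, so the linkage does not depend on $h$. Take $c_j=\Phi(G^j)$ and $\eta=\min\{1/N,(5\rho)^{-2}\}$.

By compactness, property (b) persists if the conditions $g_bz=g_cz$ are relaxed to $|g_bz-g_cz|\le3\tau$ with $\tau>0$ small enough. Fix such a $\tau$, so small that $6\tau$ times the number of joints is less than $1$.

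STEP 1 (the domain). For each joint choose a closed cube in $B(z,\tau/20)$ with edges parallel to the axes, the cubes being pairwise disjoint. Let $z',z''$ be the centers of its faces orthogonal to $\e_1$. Join them inside the cube by a smooth embedded arc, parallel to $\e_1$ near its ends. For an elastic joint the arc is the segment, and for a pin it has length $\tau$.

For each body choose a polygonal tree in $B(0,3/4)$, outside the cubes. For each joint of the body, a branch ends perpendicularly at the corresponding point $z'$ or $z''$. The tree of a body $i\le n$ has a further branch, which leaves the ball along the segment $[\frac34t_i,t_i]$. In three dimensions the trees can be chosen pairwise disjoint.

Thicken the trees to Lipschitz domains $B_b$ with disjoint closures, ending in flat faces at the points $z',z'',t_i$. Thicken the arcs to tubes with square cross-sections. The side of the square is $(k|z'-z''|)^{1/4}\theta$ for an elastic joint and $\theta^{3/2}$ for a pin. We call these tubes \emph{springs} and \emph{strings}, respectively. The springs have edges parallel to the axes. Attach the rods, of thickness $h/\sigma$, to the faces at $t_i$. In case (ii) let $B_i$ end in a block at $t_i$ whose size is independent of the linkage. Then choose $\Lambda$ so that this block contains the mirror image of the first cell of the rod, with room to spare. For small $h$ we obtain a connected Lipschitz domain. Constants in Steps 2--4 may depend on all these choices, but not on $h$.

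STEP 2 (lower bound). Let $\cE$ be the scaled energy of a deformation $y$ in the junction and the first cells, and let $g_b=g_{B_b}$. Consider a tube of thickness $\eps$. Integration along its fibers shows that the means of $y$ over its two ends differ by at most $2\tau+C\eps^{-1}\theta^2\sqrt\cE$. By \eqref{cell} and the trace inequality on $B_b$, the mean of $|y-g_b|$ over the end on $B_b$ is at most $C\eps^{-1}\theta^2\sqrt\cE$. Hence for every joint
\begin{equation}\label{joint}
|g_bz-g_cz|\le3\tau+C\theta^{1/2}\sqrt\cE .
\end{equation}
Next let $Z$ be an end cell of a spring or a rod, of thickness $\eps$, adjacent to $B_b$. Its mirror image lies in $B_b$, so \eqref{cell} and \eqref{two} give
\begin{equation}\label{end}
|g_Z-g_b|^2\le C\eps^{-3}\theta^4\cE .
\end{equation}
The right-hand side is $C\theta\cE$ for a spring and $Ch\cE$ for a rod.

Let $h\to0$ with $\cE\le1/\eta$, and normalize $g_1=\id$. By \eqref{joint} a subsequence of $(g_b)$ converges to a relaxed placement. Apply Lemma~\ref{comp} to each spring. By \eqref{end} its limit rotation runs from $R_b$ to $R_c$, and by the choice of its thickness the lower limit of its scaled energy is at least $k\,d(R_b,R_c)$. The inequalities in (b) are strict. Arguing by contradiction, we see that for small $h$ they hold for the motions of the first cells and the energy $\cE$, whenever $\cE\le1/\eta$.

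For arbitrary $\cE$ and small $h$, property (c), \eqref{joint} and \eqref{end} bound the gap by $5\rho+\sqrt\cE$. This is at most $2\sqrt\cE$ if $\cE>1/\eta$. The dilation does not increase $D$ or the gap. So, for small $h$, every deformation satisfies one of the alternatives
\begin{equation}\label{alt}
\begin{aligned}
&\cE>N\ \text{ and }\ \gap(g^h[y])\le2\sqrt\cE;\\
&D(g^h[y],G^j)<1/N\ \text{ and }\ \cE>\Phi(G^j)-1/N\ \text{ for some }j.
\end{aligned}
\end{equation}

STEP 3 (upper bound). Move the domains $B_b$ and the rods rigidly according to the placement from (a). For each spring choose an almost optimal smooth path from $R_b$ to $R_c$, constant near its ends, for which the deformed axis is not straight. Deform the spring by Lemma~\ref{rec}, attach it to $B_b$, and translate $B_c$ to meet its other end. This translation is at most $\tau/5$. It does not affect the other springs or the rods.

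The ends of each string are now at distance at most $\tau/2$. They can be joined by a smooth framed curve of length $\tau$ which near the ends is the image of the reference arc under the two rigid motions. Map the string onto the tube around this curve, moving each cross-section rigidly. The strain is $O(\theta^{3/2})$ and the volume is $O(\theta^3)$, so the energy is $O(\theta^6)=o(\theta^4)$. Hence, for small $h$ and each $j\le N$, there is a deformation $z^h$ with
\begin{equation}\label{up}
z^h=G_i^j\ \text{ on }C_i^h,\qquad\cE^h(z^h)\le\Phi(G^j)+1/N .
\end{equation}

STEP 4 (injectivity in case (i)). For each $j$ fix a sequence $u^{j,1},u^{j,2},\dots$ which is dense in $\{u\in\cA:u(0)=G^j\}$ for the $W^{1,2}$ topology. We take its members as in Lemma~\ref{rec} and with no straight rod. For $j,l\le N$, deform the trees and the arcs as in Step 3 and the axes of the rods according to $u^{j,l}$. We make this deformed skeleton embedded by an arbitrarily small smooth perturbation.

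None of the flexible curves (springs, strings and rods) is straight. Its length can therefore be kept fixed under small perturbations, by a correction supported where its curvature is nonzero. This support can avoid any two given points. First translate the trees by small generic vectors, letting the flexible curves follow. The translations which make two polygonal trees meet form a null set, so the trees become pairwise disjoint. The same holds for the trees prolonged by short straight end pieces of the flexible curves.

Keep the trees and the adjacent halves of these end pieces fixed. A double point of a nearby skeleton must involve a point outside the prolonged trees, and a second point at a definite distance from it along the skeleton. For such a pair, the difference of the two images is a submersion on the manifold of length-preserving perturbations. Indeed, we can move the first point by a local bump and correct the length elsewhere. By compactness, one finite-dimensional family of perturbations serves all such pairs. The pairs form a two-dimensional set and the difference has three components. By Sard's theorem, almost every small perturbation in the family has no double point. Parametrize the new curves by arc length and adjust the frames by the smallest rotations. The energies change arbitrarily little.

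The skeleton does not depend on the thickness of the $B_b$, so we may choose this thickness now. Take it so small that, in these finitely many configurations, the images of the $B_b$ are disjoint and meet the flexible curves only at the attachments. Near each attachment the deformation is rigid. On the tubes and rods its gradient is uniformly close to a smooth rotation field, and their axes are embedded. For small $h$ the deformation is therefore injective with positive Jacobian. It is within $1/N$ of $u^{j,l}$ in the sense of \eqref{conv}, and its scaled energy is at most $I(u^{j,l})+\Phi(G^j)+2/N$.

STEP 5 (conclusion). Choose $h_N\downarrow0$ such that the preceding steps apply for $h\le h_N$, and use the $N$-th junction for $h_{N+1}<h\le h_N$. Let $y^h\to u$ with bounded energy. Then $g^h[y^h]\to u(0)$, and eventually the second alternative in \eqref{alt} holds. Since $\Phi$ is admissible, $\liminf\cE\ge\Phi(u(0))$. Adding \eqref{lower} gives the lower bound.

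The upper bound for the configurations with $u(0)=G^j$ follows from \eqref{up} and Corollary~\ref{attach}, or from Step 4 in case (i). It extends to all $u$ by frame indifference, the density of the pairs $(G^j,\Phi(G^j))$ and a diagonal argument. Finally, if $\Phi$ is superlinear, each alternative in \eqref{alt} implies the inequality in (H).
\end{proof}

\begin{remark}\label{sharp}
Let two rods end in two blocks of size $h$, joined by a single spring of length $h$ and thickness $h^{5/4}$. Magnify by $1/h$ and use \eqref{cell}, \eqref{holder} and \eqref{end} with $W=\dist^2(\cdot,\SO)$. The squared distance between the rotations of any two of the blocks and cells is at most $Ch^{-1}\int W(\nabla y)$. Hence $K_h\le C/h$. On the other hand, Step 3 and Corollary~\ref{attach} produce sequences of bounded energy with arbitrary $R_1(0)$ and $R_2(0)$. So the threshold in Theorem~\ref{rigid} is sharp.
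\end{remark}

\begin{remark}
Under (G1) or (G2), Theorems~\ref{law} and~\ref{real} show that the possible $\Gamma$--limits are exactly the functionals $I(u)+\Phi(u(0))$ with $\Phi$ admissible. The limits of junctions satisfying (H) are exactly those with $\Phi$ admissible and superlinear. Statement (i) concerns individual deformations. It does not assert that they can be reached from the reference state by an injective motion.
\end{remark}

\section{Differential formulation of the model}

We finally see what remains of the conditions 1)--4). Let $u$ minimize the functional $J$ of Theorem~\ref{min}. Write $q_i(R_i^TR_i')=H_i\omega_i\cdot\omega_i$, where $\omega_i$ is the axial vector of $R_i^TR_i'$ and $H_i$ is symmetric. The contact force is $p_i$ and the contact couple is $m_i=R_iH_i\omega_i$.

Vary $R_i$ by an infinitesimal rotation with axial vector $v_i(s)$, and $y_i(0)$ by a vector $w_i$. Then $\omega_i$ varies by $R_i^Tv_i'$, see \cite[Section 6]{TV}. The first variation of $I-\cL$ is
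\[
\sum_i\Big(\int_0^{L_i}\big(m_i\cdot v_i'-v_i\cdot(y_i'\times p_i)\big)-p_i(0)\cdot w_i\Big).
\]
Variations with $v_i(0)=w_i=0$ do not change $\Phi$. They give the rod equations
\[
m_i'+y_i'\times p_i=0,\qquad m_i(L_i)=0 .
\]
The first variation thus reduces to $-\sum_i(m_i(0)\cdot v_i(0)+p_i(0)\cdot w_i)$. Common rigid motions do not change $\Phi$ either, and the loads have zero resultant. Hence
\[
\sum_ip_i(0)=0,\qquad\sum_i\big(m_i(0)+y_i(0)\times p_i(0)\big)=0 .
\]
The balance of forces and of moments therefore holds for every law. The second identity is condition 2) whenever the rod ends have a common position.

Conditions 3) and 4) are replaced by $\Phi$. For example, let $\Phi=\phi(R_1,\dots,R_n)$ for $a_1=\dots=a_n$ and $\Phi=\infty$ otherwise, with $\phi$ differentiable. Then 4) holds, and 3) becomes
\[
m_i(0)\cdot v=\frac d{d\eps}\Big|_{\eps=0}\phi\big(R_1(0),\dots,\exp(\eps A_v)R_i(0),\dots,R_n(0)\big),\qquad v\in\R^3,
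\]
where $A_vx=v\times x$. By Theorem~\ref{real}, every such relation with a nonnegative frame-indifferent $\phi$ vanishing at rest is produced by a junction of diameter $O(h)$.

\end{document}
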